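\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of the anisotropic halfspace theorem]
{A Short Proof of the Halfspace Theorem for Anisotropic Perimeter Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang proved that a global minimizer of a uniformly elliptic, possibly
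non-even, anisotropic perimeter is a halfspace as soon as its nonempty
boundary lies on one side of a hyperplane.  We give a short proof, valid in
every dimension.  One explicit barrier, applied to each of the two phases of a
single blow-down, replaces the wall-contact principle, the plane peeling, and
the second blow-down of the original argument.  In a final section, which that
proof does not need, we show that the theorem can also be obtained without the
regularity theory of minimizers, from the Krylov--Safonov estimates in $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

A halfspace theorem says that a minimal hypersurface cannot stay on one side
of a hyperplane unless it is flat.  Hoffman--Meeks proved this for connected
proper minimal surfaces in $\R^3$ \cite{HM90}, and Bergner extended their
result to a class of surfaces that includes the anisotropic minimal ones
\cite{Ber10}.  In higher dimensions catenoids lie in slabs, so stationarity is
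not enough.  For area-minimizing boundaries, however, Bombieri--Giusti derived
the same conclusion in every dimension from their Harnack inequality on the
hypersurface \cite{BG72}.

When area is weighted by a function of the normal, the monotonicity formula is
lost \cite{All74}, and a blow-down is no longer known to be a cone.
Du--Mooney--Yang--Zhu overcame this for graphs over a halfspace with affine
boundary values, by means of barriers and a measure estimate \cite{DMYZ25}.
The anisotropic counterpart of the Bombieri--Giusti theorem was then proved by
Yang \cite{Yan26a}.  Our aim is to give a simpler proof of it.

We work under the hypotheses of \cite{Yan26a}.  Fix $n\ge1$ and a convex,
positively one-homogeneous function $\Phi:\R^{n+1}\to[0,\infty)$ of class $C^3$
away from the origin.  For some $\lambda\in(0,1]$, all $\nu\in\mathbb S^n$, and
all $\tau\perp\nu$, we require
\begin{equation}\label{eq:hyp}
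 \lambda\le\Phi(\nu)\le\lambda^{-1},\qquad
 \|\Phi\|_{C^3(\mathbb S^n)}\le\lambda^{-1},\qquad
 \lambda|\tau|^2\le D^2\Phi(\nu)[\tau,\tau]\le\lambda^{-1}|\tau|^2.
\end{equation}
The integrand need not be even.  If $E$ has locally finite perimeter, with
reduced boundary $\partial^*E$ and outer normal $\nu_E$, its $\Phi$-perimeter
in $W$ is
\[
 P_\Phi(E;W):=\int_{W\cap\partial^*E}\Phi(\nu_E)\,d\HH^n.
\]

\begin{definition}
We call $E$ a \emph{global $\Phi$-perimeter minimizer}, or briefly a
\emph{$\Phi$-minimizer}, if $P_\Phi(E;W)\le P_\Phi(L;W)$ for every bounded open
set $W$ and every set $L$ of locally finite perimeter with
$E\triangle L\subset\subset W$.
\end{definition}

\begin{theorem}[Halfspace theorem, {\cite[Theorem~1.4]{Yan26a}}]
\label{thm:main}
Assume \eqref{eq:hyp}, and let $E\subset\R^{n+1}$ be a $\Phi$-minimizer.  If
$\supp|D\chi_E|$ is nonempty and contained in a closed halfspace, then $E$ is a
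halfspace, up to a null set.
\end{theorem}

Write points of $\R^{n+1}$ as $(x,z)\in\R^n\times\R$, and set $H:=\{z>0\}$ and
$P:=\partial H$.  Yang passes to a blow-down $F\subset H$ that touches the wall
$P$ at the origin, and proves in three steps that $F=H$.  The wall-contact
principle of De Philippis--Maggi \cite[Lemma~2.13]{DPM15} gives $F$ full trace
on $P$.  Peeling off the wall shows that the defect $H\setminus F$ is again a
minimizer.  A second blow-down, of $F$ and the defect together, rules the
defect out.  The thin-slab regularity theorem of Schoen--Simon--Almgren
\cite{SSA77} then finishes the proof.  The shortest version of the three steps
that we know is \cite[Lemma~3.1]{Yan26b}.

Our proof bypasses these steps by two observations.  The first is that
$F$ only has to be flat in \emph{some} ball about the origin, however small,
because that ball corresponds to arbitrarily large balls for $E$.  Thus the
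following local statement is enough.

\begin{proposition}[Flatness near a wall contact]\label{prop:local}
If $F\subset H$ is a $\Phi$-minimizer and $0\in\supp|D\chi_F|$, then
$\supp|D\chi_F|$ coincides with $P$ in a neighborhood of the origin.
\end{proposition}

The second is that this follows from one lemma which treats the two phases
alike: if a minimizing phase does not cross the wall, then its part above the
wall accumulates either at every point of the wall or at none.  Applied to $F$,
the lemma puts all of $P$ in the boundary.  The complementary phase then does
not cross $P$ either, and its upper part stays away from the regular points on
$P$.  Applied again, the lemma keeps it away from the origin.

The initial blow-down and the concluding use of \cite{SSA77} are taken from
\cite{Yan26a}, and Proposition~\ref{prop:local} is implicit in Section~6 of
that paper, after the peeling.  The lemma is proved with Hopf's barrier and the
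usual calibration of a graph; see \cite[Section~2]{DMYZ25} for similar devices
in the anisotropic setting.  For a set contained in $H$ it is a form of
\cite[Lemma~2.13]{DPM15}, which we therefore reprove along the way.  The new
point is to apply it to a phase that is not contained in $H$, so that the
defect never has to be a minimizer.  Related statements about contact points
appear in \cite[Lemma~4.2]{NR26} and \cite[Lemma~3.5]{ADMS26}.

Yang also raises the possibility of replacing the regularity theorem by
nonvariational methods in the manner of Savin \cite{Sav10}.  We show that, if
one keeps the peeling argument, the regularity theorem can be dropped
altogether.  The boundary lies between a Lipschitz supersolution and a
Lipschitz subsolution on $\R^n$.  The second is at most a constant multiple of
the first, and the two halves of the ordinary Harnack inequality then give a
Harnack inequality for the height.

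Section~\ref{sec:prelim} lists the classical results that we quote.
Section~\ref{sec:barrier} contains the barrier lemma, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.  The
alternative ending is given in Section~\ref{sec:harnack}.

\section{Preliminaries}\label{sec:prelim}

We use the calculus of sets of finite perimeter and two classical facts about
minimizers.  Balls in $\R^{n+1}$ and $\R^n$ are denoted by $B_r(p)$ and
$D_r(x)$, respectively, and an omitted center is the origin.  We write
$E^{(1)}$ for the set of points where $E$ has density one, and
$\mu_E:=\nu_E\HH^n\llcorner\partial^*E$.

For sets $E$ and $U$ of locally finite perimeter, put
\[
 S:=\partial^*E\cap\bigl(U^{(1)}\cup\{\nu_E=\nu_U\}\bigr),\qquad
 T:=\partial^*U\cap E^{(1)}.
\]
Then, by \cite[Theorem~16.3]{Mag12},
\begin{equation}\label{eq:cut}
 \mu_{E\cap U}=\mu_E\llcorner S+\mu_U\llcorner T,\qquad
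 \mu_{E\setminus U}=\mu_E\llcorner(\partial^*E\setminus S)-\mu_U\llcorner T.
\end{equation}

\begin{proposition}[Density and compactness,
{\cite[Lemma~2.8 and Theorem~2.9]{DPM15}}]\label{prop:compact}
There is $c>0$ such that, for every $\Phi$-minimizer $E$, every
$p\in\supp|D\chi_E|$, and every $r>0$,
\[
 \min\bigl\{|B_r(p)\cap E|,\ |B_r(p)\setminus E|\bigr\}\ge cr^{n+1}.
\]
Any sequence of $\Phi$-minimizers has a subsequence $E_j$ that converges in
$L^1_{\rm loc}$ to a $\Phi$-minimizer $F$.  If $p_j\in\supp|D\chi_{E_j}|$ and
$p_j\to p$, then $p\in\supp|D\chi_F|$.
\end{proposition}

From now on, \emph{a minimizer $E$ is identified with $E^{(1)}$}.  By the
density estimate this set is open, and $\partial E$ equals both
$\supp|D\chi_E|$ and the essential boundary.  Federer's theorem
\cite[Theorem~16.2]{Mag12} therefore gives
\begin{equation}\label{eq:federer}
 \HH^n(\partial E\setminus\partial^*E)=0.
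\end{equation}
The \emph{complementary phase} $\R^{n+1}\setminus\overline E$ has the same
boundary and is a minimizer for $\Phi^-(\xi):=\Phi(-\xi)$.  This integrand
satisfies \eqref{eq:hyp}, as does the composition of $\Phi$ with any orthogonal
map.  Translations and dilations preserve minimality.

\begin{proposition}[Thin-slab regularity,
{\cite[Part~I, Theorem~1.2]{SSA77}}]\label{prop:reg}
There are $\varepsilon,\beta\in(0,1)$ and $C<\infty$, depending only on $n$ and
$\Phi$, such that the following holds.  If $E$ is a $\Phi$-minimizer with
$0\in\partial E$ and $\partial E\cap B_r\subset\{|z|<\varepsilon r\}$, then
$\partial E\cap B_{\beta r}$ is an embedded $C^2$ hypersurface, and
$|\nu_E(p)-\nu_E(q)|\le C|p-q|/r$ on it.
\end{proposition}

In \cite{SSA77} this is stated for minimizing currents, which makes no
difference.  A competing current is the boundary of an integer-valued function
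$f\in BV_{\rm loc}$ that equals $\chi_E$ outside a compact set.  By the coarea
formula, its energy in a large ball $B$ is
$\sum_{k\in\mathbb Z}P_\Phi(\{f\ge k\};B)\ge P_\Phi(\{f\ge1\};B)\ge P_\Phi(E;B)$.

By the last assertion of Proposition~\ref{prop:compact}, the slab hypothesis
holds for all large $j$ along any sequence of minimizers $E_j\to F$ with
$\partial F\cap\overline{B_r}\subset P$.

\section{A barrier at the wall}\label{sec:barrier}

In this section we compare a minimizer with a smooth graph and deduce the
dichotomy described in the introduction.  For $w\in C^2(\R^n)$, set
\[
 \Q_\Phi[w]:=\tr\bigl(A_\Phi(Dw)D^2w\bigr),\qquad
 A_\Phi(\xi):=\bigl(\partial_i\partial_j\Phi(\xi,-1)\bigr)_{1\le i,j\le n}.
\]
By \eqref{eq:hyp} and homogeneity, the eigenvalues of $A_\Phi(\xi)$ lie in
$[\lambda/3,3/\lambda]$ when $|\xi|\le1$.

\begin{lemma}[Calibration inequality]\label{lem:calibration}
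Let $D\subset\R^n$ be an open ball, and let $w_0,w\in C^2(\R^n)$ satisfy
$w_0<w$ in $D$ and $w_0=w$ on $\partial D$.  Put
$U:=\{(x,z):x\in D,\ w_0(x)<z<w(x)\}$.  If a $\Phi$-minimizer $E$ does not meet
the graph of $w_0$ over $\overline D$, then
\[
 \int_{E\cap U}\Q_\Phi[w](x)\,dx\,dz\le0.
\]
\end{lemma}

\begin{proof}
The vector field $X(x,z):=D\Phi(Dw(x),-1)$ has divergence $\Q_\Phi[w]$.  By
convexity and homogeneity, $X\cdot\nu\le\Phi(\nu)$ for every $\nu$, with
equality when $\nu$ is a positive multiple of $(Dw,-1)$.  Let $S$ and $T$ be as
in \eqref{eq:cut}.  By hypothesis, $T=E\cap\partial^*U$ lies on the upper face
of $U$, where $-\nu_U$ is such a multiple.  Hence
\[
 \int_{E\cap U}\operatorname{div}X
 =\int_SX\cdot\nu_E\,d\HH^n+\int_TX\cdot\nu_U\,d\HH^n
 \le\int_S\Phi(\nu_E)\,d\HH^n-\int_T\Phi(-\nu_U)\,d\HH^n.
\]
By \eqref{eq:cut}, the right side is $P_\Phi(E;W)-P_\Phi(E\setminus U;W)$ for
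any ball $W\supset\overline U$, and this is nonpositive by minimality.
\end{proof}

The next lemma assumes nothing about the part of $E$ below the wall.

\begin{lemma}[Wall dichotomy]\label{lem:dichotomy}
Let $E$ be a $\Phi$-minimizer with $E\cap P=\varnothing$.  Then
$\overline{E\cap H}$ either contains $P$ or is disjoint from $P$.
\end{lemma}

\begin{proof}
Suppose that some point of $P$ is not in $\overline{E\cap H}$.  After a
horizontal translation, $E$ misses $D_r\times(0,r)$ for some $r>0$.  Fix any
$R>r$ and consider
\[
 \psi(x):=e^{-k|x|^2}-e^{-kR^2},\qquad
 D^2\psi=2ke^{-k|x|^2}\,(2k\,x\otimes x-I).
\]
Choose $k$ so large that $\tr(A_\Phi(0)D^2\psi)>0$ for $|x|\ge r$.  Since
$A_\Phi$ is continuous, we can then choose $\delta\in(0,r)$ so small that
$w:=\delta\psi$ satisfies $\Q_\Phi[w]>0$ for $r\le|x|\le R$.

Apply Lemma~\ref{lem:calibration} with $D=D_R$ and $w_0=0$.  Because $w<r$, the
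open set $E\cap U$ lies over the annulus $r\le|x|<R$, where the integrand is
positive.  It is therefore empty.  But $U$ contains a small upper half-ball at
each point of $D_R\times\{0\}$, so none of these points belongs to
$\overline{E\cap H}$.  As $R$ was arbitrary, the lemma follows.
\end{proof}

\begin{corollary}[Contact spreads]\label{cor:contact}
If $F\subset H$ is a $\Phi$-minimizer and $0\in\partial F$, then
$P\subset\partial F$.  Moreover, $\HH^n$-almost every $p\in P$ belongs to
$\partial^*F$, and $r^{-1}(F-p)\to H$ in $L^1_{\rm loc}$ as $r\downarrow0$.
\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{lem:dichotomy} for $F$.  By
\eqref{eq:federer}, almost every $p\in P$ is then in $\partial^*F$.  The
blow-up there is a halfspace with the origin on its boundary
\cite[Theorem~15.5]{Mag12}.  It is contained in $H$, so it is $H$.
\end{proof}

\section{Proof of the halfspace theorem}\label{sec:proof}

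In this section we apply the dichotomy a second time, now to the complementary
phase, and then return from the blow-down to the original set.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Corollary~\ref{cor:contact}, we have $P\subset\partial F$, and there is
$p\in P$ at which the blow-ups of $F$ converge to $H$.
Proposition~\ref{prop:reg}, applied to one of these blow-ups, shows that
$\partial F$ is an embedded hypersurface near $p$.  Since it contains $P$, it
coincides with $P$ near $p$.  Thus $F$ contains a small upper half-ball at $p$.

The complementary phase $G:=\R^{n+1}\setminus\overline F$ is a
$\Phi^-$-minimizer that does not meet $P$, and $p\notin\overline{G\cap H}$.
Lemma~\ref{lem:dichotomy} gives $0\notin\overline{G\cap H}$.  Hence
$\partial F=\partial G$ has no points in $H$ near the origin.  It has none
below $P$ either, and the proposition is proved.
\end{proof}

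\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rotate the set and the integrand, and translate, so that $0\in\partial E$ and
$\partial E\subset\{z\ge-a\}$ for some $a\ge0$.  The connected set $\{z<-a\}$
lies in one phase.  After exchanging the phases if necessary, and $\Phi$ with
$\Phi^-$, we have $E\subset\{z>-a\}$.

By Proposition~\ref{prop:compact}, there are $R_j\to\infty$ such that
$R_j^{-1}E$ converges to a minimizer $F\subset H$ with $0\in\partial F$.
Proposition~\ref{prop:local} provides $s>0$ with
$\partial F\cap\overline{B_s}\subset P$.  For large $j$, therefore,
$\partial E\cap B_{sR_j}\subset\{|z|<\varepsilon sR_j\}$, and
Proposition~\ref{prop:reg} yields
\[
 |\nu_E(q)-\nu_E(0)|\le\frac{C|q|}{sR_j}
 \qquad\text{for all }q\in\partial E\cap B_{\beta sR_j}.
\]
Letting $j\to\infty$, we find that $\nu_E$ is a constant vector $\nu$.  Then
$D\chi_E=-\nu|D\chi_E|$, so $\chi_E(q)$ is a monotone function of $q\cdot\nu$.
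It is not constant, and hence $E$ is a halfspace.
\end{proof}

\section{An ending without regularity theory}\label{sec:harnack}

The proof of Theorem~\ref{thm:main} is now complete.  In this section we
derive it again from Section~\ref{sec:barrier}, using neither
Proposition~\ref{prop:reg} nor Section~\ref{sec:proof}.

Call a continuous function $u$ on $\R^n$ a \emph{supersolution} if, whenever
$w\in C^2(\R^n)$ and $u-w$ has a local minimum at $x_0$, we have
$\tr(AD^2w(x_0))\le0$ for some symmetric matrix $A$ with eigenvalues in
$[\lambda/3,3/\lambda]$.  Call $v$ a \emph{subsolution} if $-v$ is a
supersolution.  These are the usual Pucci classes.

\begin{proposition}[Krylov--Safonov estimates, {\cite[Theorem~4.8]{CC95}}]
\label{prop:KS}
There are $\sigma,C>0$, depending only on $n$ and $\lambda$, such that every
supersolution $u\ge0$ and every subsolution $v$ on $\R^n$ satisfy, for all
$y\in\R^n$ and $R>0$,
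\[
 R^{-n}\int_{D_R(y)}u^\sigma\le C\,u(y)^\sigma,\qquad
 v_+(y)^\sigma\le CR^{-n}\int_{D_R(y)}v_+^\sigma.
\]
\end{proposition}

The next lemma combines the viscosity property of minimal boundaries
(compare \cite{CCo93}) with the standard inf- and sup-convolutions.

\begin{lemma}[Lipschitz envelopes]\label{lem:envelopes}
Let $E$ be a $\Phi$-minimizer, and suppose that
\[
 u(x):=\min_{(y,t)\in\partial E}\bigl(t+|x-y|\bigr),\qquad
 v(x):=\max_{(y,t)\in\partial E}\bigl(t-|x-y|\bigr)
\]
are attained for every $x\in\R^n$.  Then $u$ is a supersolution and $v$ is a
subsolution.
\end{lemma}

\begin{proof}
By the reflection $z\mapsto-z$, it suffices to treat $u$.  Let $w\le u$ near
$x_0$, with equality at $x_0$.  Since $u$ is $1$-Lipschitz, $|Dw(x_0)|\le1$.
Let $(y_0,t_0)$ attain the minimum for $x_0$, and put
\[
 w_0(y):=w(y+x_0-y_0)-|x_0-y_0|.
\]
Then $w_0(y_0)=t_0$.  If $(y,t)\in\partial E$ and $y$ lies in a small ball
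about $y_0$, then $t\ge u(y+x_0-y_0)-|x_0-y_0|\ge w_0(y)$.  Over that ball, the
connected region below the graph of $w_0$ thus lies in one phase.  Let $G$ be
the other phase and $\Psi\in\{\Phi,\Phi^-\}$ its integrand.  Being open, $G$
also misses the graph of $w_0$ there.

For small $\rho$, apply Lemma~\ref{lem:calibration} to $G$ over $D_\rho(y_0)$,
with lower face $w_0$ and upper face $w_\rho:=w_0+\rho^4-|y-y_0|^4$.  The open
set $G\cap U$ is nonempty because $(y_0,t_0)\in\partial G$.  Hence
$\Q_\Psi[w_\rho]\le0$ somewhere in $D_\rho(y_0)$.  Letting $\rho\to0$ gives
$\Q_\Psi[w](x_0)\le0$, as required.
\end{proof}

To compare the two envelopes, we need the global form of
Proposition~\ref{prop:local}.  The statement and its argument are Yang's
\cite[Proposition~1.6]{Yan26a}, \cite[Lemma~3.1]{Yan26b}; we give the proof,
starting from Corollary~\ref{cor:contact}.

\begin{lemma}[Wall rigidity]\label{lem:rigidity}
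If $F\subset H$ is a $\Phi$-minimizer and $0\in\partial F$, then $F=H$.
\end{lemma}

\begin{proof}
Put $K:=H\setminus F$.  Corollary~\ref{cor:contact} gives
$\mu_F\llcorner P=\mu_H$, so $\mu_K=-\mu_F\llcorner H$.  If
$K\triangle L\subset\subset W$, then $H\setminus L$ is a competitor for $F$,
and \eqref{eq:cut} yields
\[
 P_\Phi(H;W)+P_{\Phi^-}(K;W)=P_\Phi(F;W)\le P_\Phi(H\setminus L;W)
 \le P_\Phi(H;W)+P_{\Phi^-}(L;W).
\]
Thus $K$ is a $\Phi^-$-minimizer.  Suppose that $|K|>0$, so that
$\partial K\ne\varnothing$.  Along a subsequence, $j^{-1}F$ and $j^{-1}K$
converge to disjoint minimizers contained in $H$, each with the origin on its
boundary.  By Corollary~\ref{cor:contact}, both have blow-up $H$ at almost
every point of $P$, which is impossible for disjoint sets.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:main}]
After a rigid motion and possibly an exchange of phases, $E\subset H$ and
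$\inf_{\partial E}z=0$.  We claim that there is $N\ge1$ with
\begin{equation}\label{eq:cone}
 t\le Nt'+\tfrac12|y-y'|\qquad\text{for all }(y,t),(y',t')\in\partial E.
\end{equation}
Otherwise there are pairs of boundary points with
$t_j>jt_j'+\frac12|y_j-y_j'|$.  A subsequence of the sets
$t_j^{-1}(E-(y_j',0))$ then converges to a minimizer $F\subset H$ whose
boundary contains the origin and a point of height one.  This contradicts
Lemma~\ref{lem:rigidity}.

By \eqref{eq:cone} and $\partial E\subset\overline H$, the extrema in
Lemma~\ref{lem:envelopes} are attained, and $u\ge0$.  Also $v\le Nu$, because
\eqref{eq:cone} implies $t-|x-y|\le N(t'+|x-y'|)$ for every $x$.  Given
$(y,t),(y',t')\in\partial E$, take $R>|y-y'|$.  Since $t\le v(y)$ and
$u(y')\le t'$, Proposition~\ref{prop:KS} gives
\[
 t^\sigma\le CR^{-n}\int_{D_R(y)}v_+^\sigma
 \le CN^\sigma R^{-n}\int_{D_{2R}(y')}u^\sigma
 \le2^nC^2N^\sigma(t')^\sigma.
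\]
As $t'$ can be arbitrarily small, $t=0$.  Hence $\partial E\subset P$, and the
nonempty open set $E\subset H$ is all of $H$.
\end{proof}

\end{document}
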